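# Exact strength functions of many-fermion systems with one- plus random $k$-body interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting strength functions of the embedded ensemble EGOE(1+$k$), $H=h(1)+\lambda V(k)$, for $m\to\infty$ fermions in $N\ge2m$ single particle states and every body rank $1\le k\le m$. They are self-averaging and given by one explicit formula. In the thermodynamic region the limit is a shifted $q$-normal law if $k\ll m$, and it solves a Dyson equation with an Ornstein–Uhlenbeck kernel if $k$ is proportional to $m$. Away from the spectrum center, the commonly used conditional $q$-normal form is exact only in the Gaussian case $k^2\ll m$. The shape is controlled by a marker $\lambda_F\simeq\lambda_t\sqrt{2kN/[m(N-m+k)]}$, which for $k\ll m$ lies far below the thermalization marker $\lambda_t$. For $(\log N)^5\le k\le N/(\log N)^2$ and $\lambda\ll\lambda_F$ we prove the Breit–Wigner form, with explicit width and shift, whenever the width is large compared with the single particle spacing.

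## I. Introduction

The strength function of a mean-field basis state is its energy distribution over the eigenstates of the interacting Hamiltonian. Its Fourier transform is the survival amplitude after an interaction quench, and its shape is a standard indicator of thermalization in finite quantum systems. For random two-body interactions, it changes from Breit–Wigner (BW) to Gaussian as the interaction grows. This change has been described by approximate equations and by interpolating fits [1,2].

For general $k$, Kota and Vyas [3] computed four moments in the binary correlation approximation and found them close to those of the conditional $q$-normal distribution $f_{CN}$. Rao and Chavda [4] gave formulas for its parameters and a thermalization marker $\lambda_t$. From numerical results with $m=6,7$ they concluded that $f_{CN}$ represents the strength functions for $\lambda\ge\lambda_t$, and they noted that it has no BW limit. The recent review [5] retains this description. Without the mean field, Tall and Tomsovic [6] derived all moments of the state density for $k^2\propto m$. To our knowledge, the limit of the strength functions for general $k$ has not been identified.

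We find this limit and prove convergence to it. Theorem 1 covers all $k$ and all $\lambda$ of order $\lambda_F$ or larger. Theorem 2 specializes it to the thermodynamic region, gives the state density, and decides when $f_{CN}$ is exact. Theorem 3 treats $\lambda\ll\lambda_F$.

Several ingredients are known from other models. Chord diagrams weighted by crossings were used in [6–8]. Special cases of our formula are Kubo's line shape [9], Wigner's equation for band matrices [10] and Pastur's equation [11]. The case of general $q$ is related to the $q$-noise of Neu and Speicher [12], and equation (7) is of the operator-valued semicircular type [13]. The truncated Duhamel expansion in Section VI follows the strategy of weak coupling limits [14].

Sections II and III define the ensemble and recall the $q$-normal distributions. Section IV derives the limit law and the marker $\lambda_F$. Sections V and VI treat the thermodynamic and BW regions, and Section VII concludes.

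## II. The ensemble EGOE(1+$k$) and its parameters

Basis states $|\kappa\rangle$ are labeled by the $m$-subsets $\kappa$ of $N$ single particle (sp) orbitals, and $d=\binom Nm$. The Hamiltonian is

$$
H=h+\lambda V,\qquad h=\sum_i\varepsilon_if_i^\dagger f_i,\qquad V=\sum_{\alpha,\beta}w_{\alpha\beta}A_{\alpha\beta},\qquad A_{\alpha\beta}=F^\dagger(\alpha)F(\beta).
$$

Here $\alpha,\beta$ are $k$-subsets and $F^\dagger(\alpha)=\prod_{i\in\alpha}f_i^\dagger$. The matrix $w$ is a GOE:

$$
\overline{w_{\alpha\beta}w_{\alpha'\beta'}}=\delta_{\alpha\beta'}\delta_{\beta\alpha'}+\delta_{\alpha\alpha'}\delta_{\beta\beta'}. \tag{1}
$$

A bar denotes the ensemble average, while $\mathbb E$ and $\mathbb P$ refer to auxiliary random variables.

We take $m\to\infty$ with $m\le N/2$, which includes both the dilute limit and half filling. Shift the sp energies so that $\sum_i\varepsilon_i=0$, and put $s^2=N^{-1}\sum_i\varepsilon_i^2$ and $e_i=\varepsilon_i/s$. We assume that the $e_i$ are uniformly bounded and that their empirical law converges to a law $\mu$. The choice $i+1/i$ of [4] satisfies this.

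Define

$$
L=N-m+k,\qquad \Lambda=\binom mk\binom Lk,\qquad v=\lambda\sqrt\Lambda,\qquad \sigma_h^2=\frac{m(N-m)}{N-1}s^2,
$$

$$
q_N=\exp\Big[-\frac{k^2N}{m(N-m)}\Big],\qquad r_N=\Big(1-\frac km\Big)\Big(1-\frac kL\Big)=1-\frac{kN}{mL},
$$

$$
\omega^2=2(1-r_N)\sigma_h^2=2ks^2\Big(1-\frac kL\Big)\frac N{N-1}. \tag{2}
$$

Note that $k/L\le1/2$. The scale $\omega$ is the typical mean-field energy transferred by one action of $V$.

We assume that $q_N\to q$, that $r_N\to r$, and that $k$ is constant or tends to infinity. Every sequence has such a subsequence. The possible regimes are:

| body rank | $q$ | $r$ |
|---|---|---|
| $k^2\ll m$ | $1$ | $1$ |
| $k^2\asymp m$ | $0<q<1$ | $1$ |
| $\sqrt m\ll k\ll m$ | $0$ | $1$ |
| $k\asymp m$ | $0$ | $0\le r<1$ |

Let $\xi_\kappa=\sum_{i\in\kappa}\varepsilon_i$. A sequence of basis states is *typical at $x$* if $\xi_\kappa/\sigma_h\to x$ and the empirical law of $(e_i)_{i\in\kappa}$ tends to $\mu$. For a uniformly random $\kappa$, the second condition holds in probability and $\xi_\kappa/\sigma_h$ is asymptotically standard normal. Hence typical sequences exist for every real $x$, and they account for almost all states in any fixed window of $x$.

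## III. $q$-normal and conditional $q$-normal distributions

Let $\mathcal P_n$ be the set of pairings of $\{1,\dots,2n\}$. A pair $a=(a_-,a_+)$ with $a_-<a_+$ is a *chord*, which opens at $a_-$ and closes at $a_+$. Let $\mathrm{cr}(\pi)$ be the number of crossing pairs of chords in $\pi$.

The $q$-normal law $f_N(\cdot|q)$ is symmetric and has even moments $\sum_{\pi\in\mathcal P_n}q^{\mathrm{cr}(\pi)}$, with $0^0=1$ [15]. It is Gaussian for $q=1$ and semicircular for $q=0$.

The conditional law $f_{CN}(\cdot|x;\zeta,q')$ has mean $\zeta x$ and variance $\sigma_F^2=1-\zeta^2$. Its standardized third and fourth moments are [3]

$$
M_3=-\frac{(1-q')\zeta x}{\sigma_F},\qquad M_4=2+q'+\frac{\zeta^2}{\sigma_F^2}\big[1-q'^2+(1-q')^2x^2\big]. \tag{3}
$$

Both laws have bounded support when their $q$-parameter is less than $1$.

## IV. Strength functions

### A. Definition and limit law

With eigenpairs $(E_i,\psi_i)$ of $H$, the strength function and the survival amplitude are

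$$
F_\kappa=\sum_i|\langle\kappa|\psi_i\rangle|^2\delta_{E_i},\qquad S_\kappa(t)=\int e^{-it(E-\xi_\kappa)}F_\kappa(dE).
$$

Let $Z$ be standard normal if $k\to\infty$. For constant $k$, let $Z$ be $(2k)^{-1/2}$ times a sum of $k$ differences of $\mu$-distributed variables, all $2k$ of them independent.

Given a pairing, take independent copies $Z_a$ of $Z$. In order of opening, define

$$
y_a=-x\sqrt{\tfrac{1-r}2}-(1-r)\sum_{b:\;b_-<a_-<b_+}y_b+\sqrt{\tfrac{1+r}2}\,Z_a. \tag{4}
$$

**Theorem 1.** *Let $\kappa$ be typical at $x$ and let $\omega/v\to u\in[0,\infty)$. For every $t\ge0$, $S_\kappa(t/v)$ converges in mean square to*

$$
S(t)=\sum_{n\ge0}(-1)^n\sum_{\pi\in\mathcal P_n}q^{\mathrm{cr}(\pi)}\int_{0<t_1<\dots<t_{2n}<t}\mathbb E\exp\Big[-iu\sum_{a\in\pi}y_a(t_{a_+}-t_{a_-})\Big]\,dt_1\cdots dt_{2n}. \tag{5}
$$

*Hence the law of $(E-\xi_\kappa)/v$ under $F_\kappa$ converges weakly, in probability, to a nonrandom law $\Phi$ with Fourier transform $S$. The series can be summed in the following cases.*

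*(a) If $u=0$, then $\Phi=f_N(\cdot|q)$.*

*(b) If $q=1$, then*

$$
S(t)=\exp\Big[-\int_0^t(t-\tau)\,\mathbb Ee^{-iu\tau Z}\,d\tau\Big]. \tag{6}
$$

*(c) If $q=0$, then $\int(z-E)^{-1}\Phi(dE)=G(z,0)$. Here $G(\cdot,y)$, $y\in\mathbb R$, is the unique measurable family of Stieltjes transforms of probability measures satisfying*

$$
\frac1{G(z,y)}=z-uy-\mathbb E\,G\Big(z,\;ry-x\sqrt{\tfrac{1-r}2}+\sqrt{\tfrac{1+r}2}\,Z\Big),\qquad \operatorname{Im}z>0. \tag{7}
$$

### B. Expansion in chord diagrams

Put $V(t)=e^{ith}Ve^{-ith}$. Then $S_\kappa(t)=\sum_p\langle\kappa|\Psi_p(t)\rangle$, where

$$
\Psi_p(t)=(-i\lambda)^p\int_{0<t_1<\dots<t_p<t}V(t_p)\cdots V(t_1)|\kappa\rangle\,dt_1\cdots dt_p.
$$

Since $\|V\|$ has Gaussian tails, the series can be averaged term by term. By (1), each Wick contraction is a chord with a label $(\alpha,\beta)$ and the operator $A_{\alpha\beta}$ at its opening. At its closing it has either $A_{\beta\alpha}$ (a *direct* chord) or $A_{\alpha\beta}$ (a *twisted* chord). A *diagram* is a pairing together with a type for each chord.

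We express the sum over labels through a random process, which starts from $\kappa_0=\kappa$ and applies the operators in order.

- At an opening, choose $\beta$ uniformly among the $k$-subsets of the current state and remove it. Then choose $\alpha$ uniformly among the $k$-subsets of the $L$ empty orbitals, which we call the *pool*.
- At a closing, apply the prescribed operator. Stop if the result is zero.

At an opening, exactly these $\Lambda$ labels give a nonzero vector. Let $\kappa_j$ be the state after step $j$. Let $\chi\in\{0,\pm1\}$ be the $\kappa,\kappa$ matrix element of the whole product. A diagram with $n$ chords then contributes $(-v^2)^n$ times the time integral of

$$
W=\mathbb E\Big[\chi\exp\Big(-i\sum_{j=1}^{2n-1}g_j(\xi_{\kappa_j}-\xi_\kappa)\Big)\Big],\qquad g_j=t_{j+1}-t_j. \tag{8}
$$

If all chords are direct, the exponent equals $-i\sum_a\delta_a(t_{a_+}-t_{a_-})$, where $\delta_a=\sum_{i\in\alpha_a}\varepsilon_i-\sum_{i\in\beta_a}\varepsilon_i$.

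Up to signs, the same representation holds for $\overline{\|\Psi_p\|^2}$ and $\overline{|S_\kappa|^2}$, with times that first increase and then decrease. In $\overline{|S_\kappa|^2}$ the projector $|\kappa\rangle\langle\kappa|$ stands at the turning point. The variance of $S_\kappa$ is the sum of the diagrams with a *connecting* chord, that is, one passing over this projector.

There are $2^n(2n-1)!!$ diagrams with $n$ chords, and $|W|\le1$. In each of these expansions, their total absolute contribution is therefore at most

$$
(4v^2t^2)^n/n!. \tag{9}
$$

Call an orbital of $\alpha_a$ *fresh* if it lies neither in $\kappa$ nor in $\alpha_b$ for any chord $b$ opened earlier.

**Lemma 1.** *Suppose that $\chi\ne0$ and that every chord has a fresh orbital. Then no chord is twisted or connecting. Whenever some chord is open, the fresh orbitals of the most recently opened one among the open chords are occupied.*

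*Proof.* A fresh orbital of $a$ is not in $\beta_a$, and no earlier chord acts on it. A completed direct chord causes no net change in any occupation number. If $a$ were the last twisted chord to open, the occupation of its fresh orbitals would change by $2$ in total, which is impossible. So all chords are direct.

If $a$ is the latest of the open chords, all later chords opened so far have closed. The fresh orbitals of $a$ are therefore occupied. In particular, the state differs from $\kappa$ while any chord is open, which excludes connecting chords. ∎

**Lemma 2.** *Consider a diagram with only direct chords and no projector. If it has no crossing, then $\chi=1$, and each closing restores the state that preceded the corresponding opening. If it has a crossing, then $\mathbb P(\chi\ne0)\le e^{-k^2/(2m)}$.*

*Proof.* The first statement holds because $A_{\beta\alpha}A_{\alpha\beta}$ fixes every basis state that $A_{\alpha\beta}$ does not annihilate.

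For the second, take the first closing of a chord $a$ at which a later chord is still open. Let $b$ be the latest open chord, and let $\kappa'$ be the state just before $b$ opened. The current state is $(\kappa'\setminus\beta_b)\cup\alpha_b$, and it must contain $\alpha_a$. Thus $\alpha_b$ must contain $J=|\alpha_a\setminus\kappa'|+|\alpha_a\cap\beta_b|$ prescribed orbitals. Given $\beta_b$, this has probability at most $(k/L)^J\le2^{-J}$.

The expectation of a convex function of a hypergeometric variable is at most its value for the corresponding binomial variable [16]. Given the history before $b$ opens, we obtain

$$
\mathbb E\,2^{-J}\le2^{-|\alpha_a\setminus\kappa'|}\Big(1-\frac k{2m}\Big)^{|\alpha_a\cap\kappa'|}\le\Big(1-\frac k{2m}\Big)^k.\qquad∎
$$

**Lemma 3.** *Open a chord from a state $\kappa'$ that is typical at $X$. Then $\delta/\omega$ converges in law to $-X\sqrt{(1-r)/2}+\sqrt{(1+r)/2}\,Z$. The empirical law of the new state tends to $\mu$ in probability. If $k^2=O(m)$, the same holds when $\alpha$ and $\beta$ are conditioned to avoid a given set of $O(k)$ orbitals.*

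*Proof.* For constant $k$, the $2k$ chosen values $e_i$ are asymptotically independent with law $\mu$, and the claims follow.

Let $k\to\infty$. We use the central limit theorem for sampling without replacement [17]. For a population of $M$ bounded numbers with empirical law tending to $\mu$, the sum over a uniform $k$-subset is its mean plus $\sqrt{k(1-k/M)}\,Z'+o_{\mathbb P}(\sqrt k)$, with $Z'$ standard normal. (If $k/M\to1$, this follows from the variance alone.) By Chebyshev's inequality, the empirical laws of $\beta$, the pool, $\alpha$ and the new state all tend to $\mu$.

Put $Q=\xi_{\kappa'}/s$ and $B=\sum_{i\in\beta}e_i$. The sum of the $e_i$ over the pool is $B-Q$. Up to $o_{\mathbb P}(\sqrt k)$,

$$
B=\frac kmQ+\sqrt{k\Big(1-\frac km\Big)}\,Z_1,\qquad \frac\delta s=\frac kL(B-Q)+\sqrt{k\Big(1-\frac kL\Big)}\,Z_2-B,
$$

with independent standard normal $Z_1,Z_2$. This expression for $\delta/s$ has mean $-(1-r_N)Q$ and variance $k(1-k/L)(1+r_N)$. Dividing by $\omega/s$ and using (2) gives the limit.

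When $k^2=O(m)$, excluding $O(k)$ orbitals changes the means by $O(k^2/m)=o(\sqrt k)$ and does not affect the limiting empirical laws. ∎

### C. Proof of Theorem 1

By (9) and dominated convergence, it suffices to find the limit of $W$ for a fixed diagram at fixed rescaled times.

**Twisted and connecting chords.** Let $U$ be the set of orbitals outside $\kappa$ that have not yet been chosen. It is always contained in the pool, and initially $|U|\ge N/2$. An opening removes from $U$ a hypergeometric number of orbitals with mean at most $|U|/2$. By Chebyshev's inequality, $|U|\ge3^{-n}N/2$ throughout, with probability tending to one.

A chord has no fresh orbital with conditional probability at most $(1-|U|/L)^k$. This tends to zero if $k\to\infty$. It also does so for constant $k$, since then $|U|/L\to1$. By Lemma 1, twisted and connecting diagrams vanish in the limit. In particular, the variance of $S_\kappa(t/v)$ tends to zero.

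**The case $q=0$.** Here $k^2/m\to\infty$, so Lemma 2 removes all crossing diagrams. In a noncrossing diagram $\chi=1$, and a chord $a$ opens from a state whose mean-field energy in units of $\sigma_h$ is

$$
\frac{\xi_\kappa}{\sigma_h}+\sqrt{2(1-r_N)}\sum_{b:\;b_-<a_-<b_+}\frac{\delta_b}\omega.
$$

Applying Lemma 3 conditionally at successive openings shows that $(\delta_a/\omega)_a$ converges jointly in law to $(y_a)_a$. This gives the corresponding term of (5).

**The case $q>0$.** Here $k^2=O(m)$ and $r=1$. Draw the orbitals of each $\beta$ and $\alpha$ one at a time. Each of the $2nk$ draws is uniform among at least $m/2$ orbitals. The expected number of coinciding pairs of draws is $O(k^2/m)=o(k)$. The expected number of coinciding triples is $O(k^3/m^2)=o(1)$.

Call $\alpha_a\cup\beta_a$ the support of $a$. Let $\mathcal D$ be the event that each chord, when opened, avoids the supports of the open chords that it crosses.

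*On $\mathcal D$ we have $\chi=1$.* By induction, the vector after each step is nonzero and is obtained from $|\kappa\rangle$ by applying the operators of the open chords in order. This is clear at an opening. When $a$ closes, every later open chord crosses $a$. Their supports are disjoint from that of $a$, so their operators, being even, commute with both operators of $a$. We may therefore cancel $A_{\beta_a\alpha_a}A_{\alpha_a\beta_a}$. The resulting vector is nonzero because $A_{\alpha_a\beta_a}$ maps it to the previous one.

*Off $\mathcal D$, in the absence of triple coincidences, $\chi=0$.* An orbital shared by crossing chords $a$ and $b$ is acted on exactly four times, in the order $a,b,a,b$. The first and third operators are adjoint to each other. A nonzero product requires creation and annihilation to alternate, which would make these two operators equal.

Now suppose that $b$ crosses $j$ of the chords open when it starts. With probability tending to one, their supports contain $jk+o(k)$ occupied orbitals and $jk+o(k)$ empty ones. The conditional probability that $b$ avoids them is

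$$
\frac{\binom{m-jk+o(k)}k}{\binom mk}\,\frac{\binom{L-jk+o(k)}k}{\binom Lk}=\exp\Big[-\frac{jk^2}m-\frac{jk^2}L+o(1)\Big]\longrightarrow q^j.
$$

Given this avoidance and the history, $\delta_b/\omega$ converges in law to $Z$ by Lemma 3. The numbers $j$ sum to $\mathrm{cr}(\pi)$. Conditioning successively on the openings therefore gives (5), with $y_a=Z_a$.

The function $S$ is continuous. Convergence of the Fourier transforms thus implies the stated weak convergence.

**The closed forms.** For $u=0$ the integral in (5) is $t^{2n}/(2n)!$, which proves (a).

For $q=1$ the $y_a=Z_a$ are independent. Summing over pairings removes the time ordering between different chords and leaves the $n$th power of the one-chord term divided by $n!$. This proves (b).

For (c), compute $-i\int_0^\infty e^{izt}S(t)\,dt$ with $\operatorname{Im}z>2$. A noncrossing diagram gives $\mathbb E\prod_{j=0}^{2n}(z-uY_j)^{-1}$, where $Y_j$ is the sum of the $y_a$ over the chords open after step $j$. There are at most $4^n$ such diagrams, so the series converges absolutely.

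Let $G(z,y)$ be the same series started from $Y_0=y$. By (4), an opening takes $Y$ to $rY-x\sqrt{(1-r)/2}+\sqrt{(1+r)/2}\,Z$. Decomposing a diagram into its successive outermost chords gives a geometric series, whose sum is (7).

The function $G(\cdot,y)$ is the Stieltjes transform of $\Phi$ at the parameter $x+\sqrt{2(1-r)}\,y$, translated by $uy$. Hence (7) extends analytically to $\operatorname{Im}z>0$. For $\operatorname{Im}z>1$, the fixed point map in (7) is a contraction in the supremum norm on bounded functions of $y$ with $\operatorname{Im}G\le0$. This proves uniqueness. ∎

### D. Lower order moments and the marker $\lambda_F$

Expanding (5) through order $t^4$ shows that $\Phi$ has mean $0$, variance $1$, and

$$
M_3=-ux\sqrt{\tfrac{1-r}2},\qquad M_4=2+q+\frac{u^2}2\big[1+r+(1-r)x^2\big]. \tag{10}
$$

Thus $\Phi=f_N(\cdot|q)$ if and only if $u=0$.

Define $\lambda_F=\omega/\sqrt\Lambda$, so that $u=\lim\lambda_F/\lambda$. The marker of [4] is $\lambda_t=(1+o(1))\,\sigma_h/\sqrt\Lambda$. Therefore

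$$
\lambda_F=(1+o(1))\,\lambda_t\sqrt{\frac{2kN}{m(N-m+k)}}. \tag{11}
$$

For $k\ll m$, the standardized strength function reaches its final shape as soon as $\lambda\gg\lambda_F$, and its shape does not change at $\lambda_t$. The two markers are comparable only when $k\asymp m$.

## V. Thermodynamic region and state density

Let $\sigma_H^2=\sigma_h^2+v^2$ and suppose that $\sigma_h/\sigma_H\to\zeta\in(0,1)$. The region $\lambda\ge\lambda_t$ corresponds to $\zeta^2\le1/2$. Put $\sigma_F=\sqrt{1-\zeta^2}$ and measure energies in units of $\sigma_H$. All limits below are weak limits in probability.

**Theorem 2.** *The strength function of a state typical at $x$ converges to a law $F_x$ with the following properties.*

*(i) If $k/m\to0$, then $F_x$ is the law of $\zeta x+\sigma_FY$, where $Y$ has law $f_N(\cdot|q)$.*

*(ii) If $r<1$, then the Stieltjes transforms $\mathcal G(z,x)$ of the laws $F_x$ are determined by*

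$$
\frac1{\mathcal G(z,x)}=z-\zeta x-(1-\zeta^2)\,\mathbb E\,\mathcal G\big(z,\;rx+\sqrt{1-r^2}\,Z\big). \tag{12}
$$

*(iii) The state density converges to $\rho=\int F_x\,\gamma(dx)$, where $\gamma$ is the standard normal law.*

*(iv) Let $x\ne0$. Then $F_x$ is a conditional $q'$-normal law, for some choice of its parameters, if and only if $k^2/m\to0$. The same condition is necessary and sufficient for $\rho$ to be $q'$-normal for some $q'$. Under this condition both laws are Gaussian.*

*Proof.* Apply Theorem 1 with $u=\sqrt{2(1-r)}\,\zeta/\sigma_F$. If $r=1$, then $u=0$, which gives (i). If $r<1$, substitute $X=x+\sqrt{2(1-r)}\,y$ in (7) and rescale $z$. This gives (12) with $X$ in place of $x$.

Theorem 1 holds along every typical sequence. By a subsequence argument, it is therefore uniform over states with $\xi_\kappa/\sigma_h$ in a bounded set and empirical law within $o(1)$ of $\mu$. The law $F_x$ is continuous in $x$, and the state density is $d^{-1}\sum_\kappa F_\kappa$. Averaging over $\kappa$ gives (iii).

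For (iv), equation (10) shows that the standardized moments of $F_x$ are

$$
M_3=-\frac{(1-r)\zeta x}{\sigma_F},\qquad M_4=2+q+\frac{\zeta^2}{\sigma_F^2}\big[1-r^2+(1-r)^2x^2\big]. \tag{13}
$$

Suppose that $F_x$ is conditional $q'$-normal. The mean and variance fix the combinations $\zeta x$ and $\zeta^2$ in (3). Comparing third moments gives $q'=r$, and comparing fourth moments then gives $q'=q$. By the table in Section II, either $q=r=1$ or $q=r=0$.

We exclude the second possibility. The law $\rho$ has unbounded support, because $F_x$ has mean $\zeta x$ for every real $x$. For $r=0$, equation (12) reads

$$
\frac1{\mathcal G(z,x)}=z-\zeta x-\sigma_F^2\int\frac{\rho(dE)}{z-E}.
$$

If $F_x$ had bounded support, the integral would extend analytically to a neighborhood of infinity and be real on the real axis there. Then $\rho$ would have bounded support too. So $F_x$ has unbounded support, unlike $f_{CN}$ with $q'=0$.

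Since $\rho$ has unbounded support, it can be $q'$-normal only with $q'=1$. Averaging (13) and the lower moments over $\gamma$ gives

$$
\int E^4\rho(dE)=2+\zeta^4+2\zeta^2(1-\zeta^2)\,r+(1-\zeta^2)^2q. \tag{14}
$$

This equals $3$ only if $q=r=1$. Conversely, if $q=r=1$, then $F_x$ and $\rho$ are Gaussian by (i) and (iii). ∎

Equation (14) is the limit of the formula for $2+q_H$ in [4], and the skewness in (13) agrees with [3]. Equation (13) also locates the error in $f_{CN}$. The exact moments involve two different numbers, $r$ and $q$, where $f_{CN}$ has only one.

For example, if $k^2\asymp m$, the exact law is symmetric about its centroid. The fit with $q'=q_H$ instead has skewness $-(1-q)\zeta\sigma_F^3x$. These statements concern the limit and do not contradict good fits at small $m$.

## VI. Breit–Wigner region

For $\lambda\ll\lambda_F$ the relevant times are much longer than $1/v$, and (9) no longer controls the series. We must use the oscillation in (8).

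**Theorem 3.** *Assume that consecutive sp spacings lie in $[1/2,2]$, as they do for $i+1/i$, and that*

$$
(\log N)^5\le k\le N/(\log N)^2.
$$

*Let $\Gamma_0=v^2/\omega$ satisfy $\Gamma_0\to\infty$ and $\Gamma_0/\omega\to0$. If $\kappa$ is typical at $x$, then for every $T\ge0$, in mean square,*

$$
S_\kappa(T/\Gamma_0)\to e^{-KT},\qquad K=\int_0^\infty\exp\Big[i\tau x\sqrt{\tfrac{1-r}2}-\tfrac{1+r}4\tau^2\Big]d\tau.
$$

*Thus, on the scale $\Gamma_0$, $F_\kappa$ converges to the BW law with center $\xi_\kappa+\Gamma_0\operatorname{Im}K$ and full width*

$$
\Gamma=2\Gamma_0\operatorname{Re}K=2\sqrt{\frac\pi{1+r}}\;\frac{v^2}\omega\exp\Big[-\frac{(1-r)x^2}{2(1+r)}\Big]. \tag{15}
$$

*Proof.* Fix $T>0$, and put $t=T/\Gamma_0$, $\ell=\log N$ and $P=\lceil\ell\rceil$. Constants $c,C>0$ may depend on $T$. We have $t\to0$, $\omega\asymp N\sqrt k$ and $vt\le CN$.

We use only diagrams with $n\le P$ chords. By (9), their total absolute weight is at most $e^{C\ell^2}$. Events of probability $O(e^{-c\ell^3})$ therefore contribute $O(e^{-c\ell^3})$, and we call them negligible.

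**Step 1: fresh orbitals.** The pool contains at most $2nk$ orbitals that are not fresh. Each draw for $\alpha_a$ is therefore not fresh with conditional probability at most $4nk/N\le C/\ell$. The probability of at least $k/4$ such draws is at most $2^k(C/\ell)^{k/4}\le e^{-k}$. Outside a negligible event, every chord thus has at least $3k/4$ fresh orbitals. By Lemma 1, twisted and connecting diagrams are negligible.

If $k\le m/\ell^2$, we can say more. Each of the at most $2nk$ later draws hits $\alpha_a$ with conditional probability at most $2k/m$. The number of hits is dominated by a binomial variable of mean at most $Ck/\ell$. It exceeds $k/4$ with probability at most $(C/\ell)^{k/4}$. Outside a negligible event, every chord then has at least $k/2$ *private* fresh orbitals, meaning ones used by no other chord.

**Step 2: oscillation.** For $i\notin\kappa$, let $\theta_i$ be the sum of the $g_j$ for which $i\in\kappa_j$. Then $|\theta_i|\le2t=o(1)$. These orbitals contribute the factor $\exp(-i\sum_{i\notin\kappa}\theta_i\varepsilon_i)$ to (8).

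Permutations $\varsigma$ of the orbitals outside $\kappa$ preserve the law of the process and the events of Step 1. They also preserve $\chi$, because every reordering sign occurs at both ends of a chord. We may therefore average the phase over $\varsigma$. We claim that, with $\phi(\theta)=\min(1,N^2\theta^2)$,

$$
\Big|\mathbb E_\varsigma\exp\Big(-i\sum_{i\notin\kappa}\theta_i\varepsilon_{\varsigma(i)}\Big)\Big|\le\exp\Big(-c\sum_{i\notin\kappa}\phi(\theta_i)\Big). \tag{16}
$$

We use the standard device of random swaps. At most $nk=o(N)$ of the $\theta_i$ are nonzero. Pair each such $i$ with its own partner $i'\notin\kappa$ having $\theta_{i'}=0$. Averaging over independent swaps within the pairs bounds the left side of (16) by

$$
\mathbb E_\varsigma\prod_i\big|\cos\big[\theta_i(\varepsilon_{\varsigma(i)}-\varepsilon_{\varsigma(i')})/2\big]\big|.
$$

Reveal the pairs successively. Given the earlier pairs and $\varsigma(i)$, the orbital $\varsigma(i')$ is uniform among at least $N/4$ choices. By the spacing assumption, the number of orbitals $j$ for which $\theta_i(\varepsilon_{\varsigma(i)}-\varepsilon_j)$ is within $\eta\sqrt{\phi(\theta_i)}$ of $2\pi\mathbb Z$ is at most

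$$
(N|\theta_i|+2)\Big(\frac{4\eta\sqrt{\phi(\theta_i)}}{|\theta_i|}+1\Big)\le12\eta N+o(N).
$$

For $\eta=1/200$ this is less than $N/8$. Each factor therefore has conditional mean at most $1-c\phi(\theta_i)$, which proves (16).

Put $f(\theta)=e^{-ck\phi(\theta)/2}$, with $c$ as in (16). For any fixed $p>0$ and any interval $I$ of length at most $4t$,

$$
\int_If^p\le\frac{C_p}{N\sqrt k}+4te^{-cpk/2}\le\frac{C_p'}\omega. \tag{17}
$$

**Step 3: a summable bound.** We show that, up to negligible terms, the diagrams with $n\le P$ chords in $\overline{\langle\kappa|\Psi_{2n}\rangle}$ or $\overline{\|\Psi_n\|^2}$ contribute at most

$$
C^n/n!. \tag{18}
$$

Suppose first that $k\le m/\ell^2$. A private orbital of $a$ has $\theta_i=t_{a_+}-t_{a_-}$, so (16) gives the bound $\prod_af(t_{a_+}-t_{a_-})$. Summing over pairings removes the time ordering between chords. By (17), the result is at most $(Cv^2t/\omega)^n/n!$, and $v^2t/\omega=T$.

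Suppose next that $k>m/\ell^2$. Then $k^2/m\ge\ell^3$, so crossing diagrams are negligible by Lemma 2. Fix one of the at most $4^n$ noncrossing diagrams, and fix a realization of the process. Let $I_a$ be the set of fresh orbitals of $a$. These sets are disjoint, so by convexity the right side of (16) is at most

$$
\prod_a\frac1{|I_a|}\sum_{i\in I_a}f(\theta_i).
$$

Use $g_0=t_1,g_1,\dots,g_{2n-1}$ as integration variables. They satisfy $\sum_j|g_j|\le2t$. For $i\in I_a$, the variable $\theta_i$ equals $g_{a_-}$ plus a sum of gaps with larger index.

Integrate the $n$ variables $g_{a_-}$ over $[-2t,2t]$, in increasing order of index. At each stage only one remaining factor depends on the variable being integrated, and (17) bounds its integral by $C/\omega$. The other $n$ variables range over a set of volume at most $(4t)^n/n!$. This proves (18).

**Step 4: truncation.** Let $R$ be the difference between $e^{ith}e^{-itH}|\kappa\rangle$ and $\sum_{p\le P}\Psi_p(t)$. Duhamel's formula and unitarity give

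$$
\|R\|\le\lambda\|V\|\int_0^t\|\Psi_P(t')\|\,dt'.
$$

We have $\overline{V^2}=\Lambda+\binom mk\le2\Lambda$. The tail bound for Gaussian matrix series [18] says that $\|V\|\ge\tau$ with probability at most $2d\exp[-\tau^2/(2\|\overline{V^2}\|)]$. Hence $\overline{\|V\|^2}\le C\Lambda N$. By the Cauchy–Schwarz inequality and (18),

$$
\overline{\|R\|}\le CN^{3/2}\big(C^P/P!+e^{-c\ell^3}\big)^{1/2}\longrightarrow0.
$$

The variance of the truncated amplitude is negligible by Step 1. By (18), it remains to find the limit of its mean at each fixed order $n$.

**Step 5: the surviving diagram.** In the mean amplitude all gaps are nonnegative. For every pairing other than $(12)(34)\cdots$, some chord is open during at least $n+1$ gaps. By Lemma 1, at least $k/2$ fresh orbitals are occupied during each such gap $g_j$, and they have $\theta_i\ge g_j$.

Thus (16) is at most $f(g_j)$ for each of these gaps, and hence at most $\prod_jf(g_j)^{1/(n+1)}$, the product running over $n+1$ of them. By (17), the diagram contributes at most

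$$
C_nv^{2n}\omega^{-n-1}t^{n-1}=C_nT^{n-1}\Gamma_0/\omega\longrightarrow0.
$$

For $(12)(34)\cdots$, all chords open independently from $\kappa$. With $D(\tau)=\mathbb Ee^{-i\tau\delta}$, its contribution is

$$
(-v^2)^n\int_{\tau_j\ge0}\prod_{j=1}^nD(\tau_j)\,\frac{(t-\sum_j\tau_j)_+^n}{n!}\,d\tau_1\cdots d\tau_n.
$$

By Lemma 3, $D(\tau/\omega)$ converges to the integrand defining $K$. Steps 1 and 2 give $|D(\tau/\omega)|\le e^{-c\tau^2}+O(e^{-ck})$ for $0\le\tau\le\omega t$. Also $\omega t\to\infty$ and $\omega te^{-ck}\to0$. Dominated convergence gives the limit $(-KT)^n/n!$.

Summing over $n$ proves convergence in probability to $e^{-KT}$. Since $|S_\kappa|\le1$, convergence also holds in mean square. ∎

## VII. Conclusions

Equation (5) is the limiting strength function of EGOE(1+$k$) for every body rank, throughout $\lambda\gtrsim\lambda_F$. It applies to an individual typical basis state and an individual member of the ensemble, with probability tending to one. In the thermodynamic region it replaces the conditional $q$-normal approximation by a shifted $q$-normal law or by the solution of (12). It also gives the state density and shows that the change of shape occurs at $\lambda_F$. Below $\lambda_F$, Theorem 3 gives the BW form and its golden-rule width.

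The BW theorem is proved only for its stated range of $k$. All our results concern the spectral measure on the scale of its width. They make no assertion about individual eigenvector components, the inverse participation ratio or eigenstate thermalization.
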